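\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Bertini theorems for $F$-singularities via transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
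We give a short proof of the Bertini theorem of Schwede and Zhang for $F$-pure
varieties and for sharply $F$-pure and strongly $F$-regular pairs, in its full
generality. A Frobenius splitting of the hyperplane section is written down
directly from one on the ambient variety. The main tools are a dual basis for a
field over its $p^e$-th powers and the classical count of tangent hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

Induction on dimension by hyperplane sections requires a class of singularities
that survives the cut. For log terminal and log canonical singularities in
characteristic zero, one checks this on a resolution. Their counterparts in
characteristic $p>0$, the strongly $F$-regular and $F$-pure singularities, are
defined by splittings of Frobenius, and a different argument is needed. Schwede
and Zhang found one, and proved the following \cite[Theorem 6.1]{SZ}.

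\medskip
\noindent{\bf Theorem \ref{thm.Main}.} {\it Let $X$ be a variety over an
algebraically closed field $k$ of characteristic $p>0$, and let
$\phi:X\to\bP^n_k$ be a $k$-morphism all of whose residue field extensions are
separably generated. Let $\Delta\geq0$ be a $\bQ$-divisor on $X$. For $H$ in a
dense open subset of $(\bP^n_k)^\vee$, the scheme $Y=\phi^{-1}(H)$ satisfies:
\begin{itemize}
\item[(i)] if $(X,\Delta)$ is strongly $F$-regular, then so is $(Y,\Delta|_Y)$;
\item[(ii)] if $(X,\Delta)$ is sharply $F$-pure, then so is $(Y,\Delta|_Y)$;
\item[(iii)] if $\Delta=0$ and $X$ is $F$-pure, possibly non-normal, then $Y$ is $F$-pure.
\end{itemize}}
\medskip

The proof in \cite{SZ} verifies the axioms of Cumino, Greco and Manaresi
\cite{CGM}. The singularities are first lifted along flat maps with regular
fibers, using injective hulls, local cohomology and canonical modules. This
handles the geometric generic hyperplane section. They are then spread out to
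the general section by means of the relative Frobenius. Later refinements, for
the $F$-signature \cite{CRST}, for the defect of the $F$-pure threshold
\cite{DNS}, and for singularities that are both $F$-pure and $F$-rational
\cite{DPS}, follow the same plan. The generic section is studied for its own
sake in \cite{Tanaka}.

The proof given here uses neither base change nor the generic section. Put
$q=p^e$, and let $h$ be a local equation of $Y$. All three cases come down to one
statement about one map.

\medskip
\noindent{\bf Proposition \ref{prop.Surjective}} (first assertion){\bf .}
{\it If $X=\Spec R$ and $\psi:R\to R$ is a surjective $p^{-e}$-linear map, then
$r\mapsto\psi(h^{q-1}r)$ is also surjective for general $H$.}
\medskip

Here is the reason. Given \emph{any} subvariety $Z\subseteq X$, we can
premultiply $\psi$ so that it descends to a nonzero map on $Z$. On a dense open
subset of $Z$, that map detects every function which is nonzero modulo the
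Frobenius power of the maximal ideal. If $Y$ meets $Z$ transversally, $h^{q-1}$
is such a function. Finitely many of these open subsets cover $X$, and a general
$Y$ is transverse to them all.

Several ingredients are familiar. Restricting $\psi$ to a hypersurface by
inserting $h^{q-1}$ goes back to Fedder \cite{Fedder} and underlies
$F$-adjunction \cite{SchAdj}. Premultiplying a map until it is compatible with a
given prime is in the spirit of the theory of splitting primes and centers of
$F$-purity \cite{AE,SchCenters}. The two lemmas of Section \ref{sec.Background}
are standard, and we prove them for completeness. The closest precedent I know
for the overall strategy is the work of Ajit and Bertucci \cite{AB}, who obtain
Bertini theorems for Hilbert--Samuel multiplicity from transversality to a
stratification, in their case one given by normal flatness. (An unpublished draft
of theirs on $F$-singularities over finite fields is cited in \cite{AA}. I have
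not seen it and cannot compare methods.) The contribution of this note is Lemma
\ref{lem.Key} and its use in Proposition \ref{prop.Surjective}. No result of
\cite{SZ} or \cite{CGM} is used.

\section{Background and notation}\label{sec.Background}

We fix an algebraically closed field $k$ of characteristic $p>0$. All rings are
essentially of finite type over $k$, hence $F$-finite. A subvariety is an
integral locally closed subscheme, and $X_\reg$ is the regular locus of $X$. We
always write $q=p^e$ with $e>0$, and $I^{[q]}$ is the ideal generated by the
$q$-th powers of the elements of an ideal $I$.

\subsection{$F$-singularities in terms of $p^{-e}$-linear maps}

An additive map $\psi:M\to N$ of $R$-modules is \emph{$p^{-e}$-linear} if
$\psi(r^qm)=r\psi(m)$ for all $r\in R$ and $m\in M$. Equivalently, it is an
$R$-linear map $F^e_*M\to N$. For $g\in R$ we put $\psi_g(m)=\psi(gm)$. If
$M=N=R$, then $\psi(gR)$ is an ideal. If moreover $R$ is a domain, then $\psi$
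extends uniquely to the fraction field by $\psi(a/b)=\psi(ab^{q-1})/b$.

A \emph{pair} $(R,\Delta)$ consists of a normal ring and an effective
$\bQ$-divisor on its spectrum. Let $\cC_e(R,\Delta)$ be the set of
$p^{-e}$-linear maps $R\to R$ that extend to $p^{-e}$-linear maps
$R(\lceil(q-1)\Delta\rceil)\to R$. For any ring $R$, normal or not, $\cC_e(R,0)$
is the set of all $p^{-e}$-linear maps $R\to R$. These sets are stable under
$\psi\mapsto\psi_g$. In this notation the usual definitions read as follows.

\begin{definition}
Let $R$ be local.
\begin{itemize}
\item[(a)] $R$ is \emph{$F$-pure} if $\psi(1)=1$ for some $e$ and some
$\psi\in\cC_e(R,0)$.
\item[(b)] A pair $(R,\Delta)$ is \emph{sharply $F$-pure} if $\psi(1)=1$ for some
$e$ and some $\psi\in\cC_e(R,\Delta)$.
\item[(c)] A pair $(R,\Delta)$ is \emph{strongly $F$-regular} if for every
$0\neq d\in R$ we have $\psi(d)=1$ for some $e$ and some $\psi\in\cC_e(R,\Delta)$.
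\end{itemize}
For schemes, each condition is imposed on every local ring.
\end{definition}

Since $\Hom$ of finite modules commutes with localization, these maps localize,
and a map with $\psi(c)=1$ over a local ring of a variety spreads out to an affine
neighborhood.

A regular $F$-finite domain, local or not, admits for each $d\neq0$ a
$p^{-e}$-linear endomorphism sending $d$ to $1$, for some $e$
\cite[Theorem 3.1(c)]{HH}. This is the only result on $F$-singularities that we
quote. It yields the usual one-element test for strong $F$-regularity;
cf.\ \cite[Theorem 3.3]{HH} and \cite[Theorem 3.9]{SS}.

\begin{lemma}\label{lem.OneElement}
Let $(S,\Gamma)$ be a pair with $S$ local, and let $c\in S$ be such that $S[1/c]$
is regular and $\Supp\Gamma\subseteq V(c)$. If $\theta(c)=1$ for some
$\theta\in\cC_e(S,\Gamma)$, then $(S,\Gamma)$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
Write $\cC_e=\cC_e(S,\Gamma)$ and $D_e=\lceil(p^e-1)\Gamma\rceil$. Any
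$\alpha\in\cC_{e'}$ maps $S(D_{e'}+p^{e'}D_e)$ into $S(D_e)$, as one checks at
height one primes, where $D_e$ is principal. Since
$D_{e+e'}\leq D_{e'}+p^{e'}D_e$, we get $\cC_e\circ\cC_{e'}\subseteq\cC_{e+e'}$.

Let $0\neq d\in S$. As $\theta(c)=1$, we have $c\neq0$, so $S[1/c]$ is a regular
domain. Choose a $p^{-e'}$-linear endomorphism $\alpha$ of $S[1/c]$ with
$\alpha(d)=1$. We have $S(D_{e'})\subseteq S[1/c]$, and $\alpha(S(D_{e'}))$ is a
finite $S$-module. So for some $m\geq0$ the map $c^m\alpha$ lies in $\cC_{e'}$,
and it sends $d$ to $c^m$. If $m\geq1$, then
\[
\theta\big(c^{(q-1)(m-1)}\cdot c^m\big)=\theta\big(c^{q(m-1)}\cdot c\big)=c^{m-1}.
\]
Composing with $m$ premultiples of $\theta$ therefore gives a map in some
$\cC_{e''}$ that sends $d$ to $1$.
\end{proof}

\subsection{Restricting to a hypersurface}

Let $\psi:M\to R$ be $p^{-e}$-linear and let $h\in R$. Since
$\psi_{h^{q-1}}(hm)=h\psi(m)$, the map $\psi_{h^{q-1}}$ induces a $p^{-e}$-linear
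map $M/hM\to R/hR$. For pairs, we must also know that the hypersurface is normal
(compare \cite{Seidenberg}) and that the induced map respects the divisor.

\begin{lemma}\label{lem.Restrict}
Let $(R,\Delta)$ be a pair with $R$ a domain, and put $X=\Spec R$. There is a
finite set of primes of $R$ with the following property. Suppose that $h\in R$
lies in none of them, put $Y=\Spec R/hR$, and suppose that $Y^\circ=Y\cap X_\reg$
is regular. Then:
\begin{itemize}
\item[(a)] $Y$ is normal, $Y\setminus Y^\circ$ has codimension at least $2$ in
$Y$, and no component of $Y$ lies in $\Supp\Delta$. In particular $\Delta|_Y$ is
defined, by restricting Cartier divisors from $X_\reg$ to $Y^\circ$ and taking
closures.
\item[(b)] For $\psi\in\cC_e(R,\Delta)$, the map induced by $\psi_{h^{q-1}}$ on
$R/hR$ lies in $\cC_e(R/hR,\Delta|_Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the zero ideal and the primes of the components of $\Delta$. Avoiding these
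gives the last condition in (a). If $X$ is singular, then by normality the ideal
of its singular locus contains a regular sequence $a,b$, and we also take the
associated primes of $R/(a,b)$. At each $y\in Y\setminus Y^\circ$ the sequence
$a,b,h$ is then regular in $\cO_{X,y}$, so $\cO_{Y,y}$ has depth at least $2$. All
other local rings of $Y$ are regular. Serre's criterion now gives (a).

For (b), put $D=\lceil(q-1)\Delta\rceil$ and $S=R/hR$. The map $\psi_{h^{q-1}}$
induces a $p^{-e}$-linear map of sheaves $\cO_X(D)\otimes\cO_Y\to\cO_Y$. Over
$Y^\circ$ its source is $\cO_Y(D|_Y)$, because $D$ is Cartier on $X_\reg$. By (a),
taking sections over $Y^\circ$ gives a map $S(D|_Y)\to S$, which extends the
induced map $S\to S$. Finally, $D|_Y$ is integral and at least $(q-1)\Delta|_Y$,
so $S(D|_Y)\supseteq S(\lceil(q-1)\Delta|_Y\rceil)$.
\end{proof}

\section{Surjective maps and general hyperplanes}

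In this section $X=\Spec R$ is an affine variety, and
$\phi=(z_1,\dots,z_n):X\to\bA^n_k\subseteq\bP^n_k$ has separably generated residue
field extensions. For a hyperplane $H=[t_0:\dots:t_n]$, the scheme
$Y=\phi^{-1}(H)$ is cut out by
\[
h=t_0+t_1z_1+\dots+t_nz_n\in R.
\]
For a fixed prime $\fp$ of $R$, the condition $h\in\fp$ is linear in the $t_i$ and
fails for $h=1$. Hence a general $h$ avoids any given finite set of primes.

We start with the classical dimension count, as in
\cite[Theorem II.8.18]{Hartshorne}. This is the only place where separability
is used.

\begin{lemma}\label{lem.Transverse}
Every subvariety $Z\subseteq X$ has a smooth dense open subset $Z'$ such that, for
general $H$, we have $h|_Z\notin\fm_{Z,x}^2$ at every closed point $x\in Z'$.
\end{lemma}

\begin{proof}
Let $W\subseteq\bA^n_k$ be the closure of $\phi(Z)$, of dimension $s$. The
extension $k(W)\subseteq k(Z)$ is the residue field extension of $\phi$ at the
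generic point of $Z$, so it is separably generated. Thus $\phi$ restricts to a
smooth morphism $Z'\to W'$ between smooth dense open subsets of $Z$ and $W$. This
morphism is surjective on tangent spaces. So if $h|_Z\in\fm_{Z,x}^2$ with
$x\in Z'$, then $H$ contains the embedded tangent space of $W'$ at $w=\phi(x)$.
The pairs $(w,H)$ with this property form a set of dimension at most
$s+(n-s-1)=n-1$, which cannot dominate $(\bP^n_k)^\vee$.
\end{proof}

The next lemma is the main point. It says that, generically along a subvariety,
the ideal $\psi(gR)$ can be small only if $g$ is.

\begin{lemma}\label{lem.Key}
Let $\psi:R\to R$ be a surjective $p^{-e}$-linear map and let $\fp\subseteq R$ be
a prime. There exists $f\in R\setminus\fp$ such that
\[
f^qg\in\psi(gR)^{[q]}+\fp\qquad\text{for all }g\in R.
\]
\end{lemma}

\begin{proof}
We have $\psi(R)\not\subseteq\fp$, while
$\psi(\fp^j)\subseteq\psi(\fp^{[q]})\subseteq\fp$ for $j\gg0$. Take the largest
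$j\geq0$ with $\psi(\fp^j)\not\subseteq\fp$, and choose $u\in\fp^j$ with
$\psi(u)\notin\fp$. Then $\psi_u(\fp)\subseteq\psi(\fp^{j+1})\subseteq\fp$. So
$\psi_u$ induces a nonzero $p^{-e}$-linear map $\theta$ on $A=R/\fp$, and hence on
its fraction field $K$.

The form $(a,b)\mapsto\theta(ab)$ on the finite dimensional $K$-vector space
$F^e_*K$ is bilinear. It is nondegenerate, because $K$ is a field and
$\theta\neq0$. Choose a basis $a_1,\dots,a_N$ lying in $A$, let $b_1,\dots,b_N$ be
the dual basis, and choose $0\neq f\in A$ with $f^qb_i\in A$ for all $i$. For
$g\in A$, the expansion of $f^qg$ in this basis is
\[
f^qg=\sum_{i=1}^N\theta(f^qb_i\,g)^q\,a_i.
\]
Each $\theta(f^qb_i\,g)$ lies in $\theta(gA)$, which is contained in the image of
$\psi(\tilde gR)$ for any lift $\tilde g\in R$ of $g$. So any lift of $f$ to $R$
has the required property.
\end{proof}

\begin{proposition}\label{prop.Surjective}
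Let $\psi:R\to R$ be a surjective $p^{-e}$-linear map. For general $H$, the map
$\psi_{h^{q-1}}$ is surjective and $Y\cap X_\reg$ is regular.
\end{proposition}

\begin{proof}
Call a subvariety of $X$ \emph{good} if there is a dense open set of hyperplanes
$H$ for which
\[
h\notin\fm_x^2\qquad\text{and}\qquad\psi(h^{q-1}R)\not\subseteq\fm_x
\]
hold at all of its closed points $x$. Here $\fm_x$ is the maximal ideal of $x$ in $R$.

We claim that every closed subvariety $Z=V(\fp)$ has a good dense open subset.
Take $Z'$ from Lemma \ref{lem.Transverse} and $f$ from Lemma \ref{lem.Key}, and let
$H$ be general in the sense of Lemma \ref{lem.Transverse}. Let
$x\in Z'\setminus V(f)$ be a closed point, and let $\fn$ be the maximal ideal of
the regular local ring $\cO_{Z,x}$. Since $h|_Z\notin\fn^2$, we have
$h\notin\fm_x^2$. Moreover $h|_Z$ is a unit or belongs to a regular system of
parameters, so $(h|_Z)^{q-1}\notin\fn^{[q]}$. As $f$ is a unit at $x$, Lemma
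\ref{lem.Key} with $g=h^{q-1}$ shows that $\psi(h^{q-1}R)\not\subseteq\fm_x$. This
proves the claim.

By Noetherian induction, $X$ is a finite union of good subvarieties, and so $X$
is good. Thus for general $H$ the ideal $\psi(h^{q-1}R)$ lies in no maximal ideal,
and equals $R$. The condition $h\notin\fm_x^2$ shows that $Y\cap X_\reg$ is regular
at its closed points, hence everywhere.
\end{proof}

\section{The main theorem and its corollaries}

\begin{theorem}[{\cite[Theorem 6.1]{SZ}}]\label{thm.Main}
Let $X$ be a variety over an algebraically closed field $k$ of characteristic
$p>0$, and let $\phi:X\to\bP^n_k$ be a $k$-morphism all of whose residue field
extensions are separably generated. Let $\Delta\geq0$ be a $\bQ$-divisor on $X$.
For $H$ in a dense open subset of $(\bP^n_k)^\vee$, the scheme $Y=\phi^{-1}(H)$
satisfies:
\begin{itemize}
\item[(i)] if $(X,\Delta)$ is strongly $F$-regular, then so is $(Y,\Delta|_Y)$;
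\item[(ii)] if $(X,\Delta)$ is sharply $F$-pure, then so is $(Y,\Delta|_Y)$;
\item[(iii)] if $\Delta=0$ and $X$ is $F$-pure, possibly non-normal, then $Y$ is $F$-pure.
\end{itemize}
\end{theorem}

\begin{proof}
Each point of $X$ has an affine neighborhood $\Spec R$ that maps into a standard
chart of $\bP^n_k$. In case (i), choose $0\neq c\in R$ with $R[1/c]$ regular and
$\Supp\Delta\subseteq V(c)$. In cases (ii) and (iii), put $c=1$. After shrinking
the neighborhood, the hypothesis provides $\psi\in\cC_e(R,\Delta)$ with
$\psi(c)=1$. Finitely many such neighborhoods cover $X$, and the conclusions are
local. So we may assume that $X=\Spec R$.

Apply Proposition \ref{prop.Surjective} to the surjective map $\psi_c$. For general
$H$, the scheme $Y\cap X_\reg$ is regular and there is an $r\in R$ with
\[
\psi(h^{q-1}rc)=1.
\]
Hence $\psi_{h^{q-1}r}$ induces a $p^{-e}$-linear map $\theta$ on $S=R/hR$ with
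$\theta(c)=1$. This proves (iii).

In cases (i) and (ii), a general $h$ also avoids the primes of Lemma
\ref{lem.Restrict}. By that lemma, applied to $\psi_r$, the scheme $Y$ is normal
and $\theta\in\cC_e(S,\Delta|_Y)$. This proves (ii). In case (i), the open set
$Y\setminus V(c)$ lies in $Y\cap X_\reg$ and so is regular, and
$\Supp\Delta|_Y\subseteq V(c)$. Lemma \ref{lem.OneElement}, applied to each local
ring of $Y$, proves (i).
\end{proof}

We recover two of the consequences drawn in \cite[Section 6]{SZ}. The second no
longer requires inversion of adjunction.

\begin{corollary}
$F$-purity and strong $F$-regularity pass from a projective variety over $k$ to a
general member of any very ample linear system on it.
\end{corollary}

\begin{proof}
The residue field extensions of a closed immersion are trivial.
\end{proof}

\begin{corollary}
In case \textnormal{(ii)} of Theorem \ref{thm.Main}, the pair $(X,\Delta+Y)$ is
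sharply $F$-pure for general $H$.
\end{corollary}

\begin{proof}
In the notation of the proof of the theorem, $\psi_{h^{q-1}r}$ sends $1$ to $1$. It
maps the module
$R(\lceil(q-1)(\Delta+Y)\rceil)=h^{1-q}R(\lceil(q-1)\Delta\rceil)$ into $R$.
\end{proof}

\section{Further remarks}

\begin{remark}
The proof of Proposition \ref{prop.Surjective} also says which hypersurfaces work.
Use $Z_\reg$ in place of $Z'$. Noetherian induction then covers $\Spec R$ by
finitely many smooth subvarieties, chosen in terms of $\psi$ alone, such that
$\psi_{h^{q-1}}$ is surjective for \emph{every} $h\in R$ whose zero scheme is
transverse to each of them. The linear system serves only to supply such an $h$.
\end{remark}

\begin{remark}
This shows what goes wrong in the example of Musta\c{t}\u{a} and Yoshida
\cite[Example 4.7]{MY}. There $\phi$ is the projection
$\Spec k[x,y,s]\to\Spec k[s]$, and the boundary is supported on $Z=V(x^p+sy^p)$.
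Every closed fiber meets $Z$ in a nowhere reduced scheme, so the conclusion of
Lemma \ref{lem.Transverse} fails for $Z$.
\end{remark}

\begin{remark}
Lemma \ref{lem.Key} depends on having a surjective map from $R$ to $R$, which
$F$-injectivity and $F$-rationality do not provide. Indeed, Polstra and Simpson
\cite{PS} construct a projective $F$-rational variety in characteristic $2$ whose
general hyperplane section is not even $F$-injective.
\end{remark}

\end{document}
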